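\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sett}[theorem]{Setting}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\operatorname{HS}}

\title{A short proof of the\\ stochastic Gronwall--Lyapunov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification:} 60H10; secondary: 60E15}
\footnotetext{\emph{Key words and phrases:} stochastic Gronwall inequality,
variation of constants, Minkowski's inequality, optimal constant}}

\begin{abstract}
The classical Gronwall inequality is proved by variation of constants.
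We show that the same method proves the stochastic Gronwall--Lyapunov
inequality of Hudde, Hutzenthaler, and Mazzonetto. With a suitable stochastic
exponential as integrating factor, the hypothesis becomes a pathwise linear
bound, and both the marginal and the uniform moment estimate follow from
Minkowski's integral inequality. The proof needs neither a nonlinear Gronwall
lemma nor Burkholder's one-sided maximal inequality, and it gives a smaller
constant. As an application of the pathwise bound, we find the optimal constant
for uniform moments of order at least one.
\end{abstract}

\tableofcontents

\section{Introduction}

Hudde, Hutzenthaler, and Mazzonetto \cite[Theorem 2.4]{HHM} proved a Gronwall
inequality for Lyapunov functions of It\^o processes. It complements
Scheutzow's inequality \cite[Theorem 4]{Sch}, which concerns moments of order
less than one. After the linear part of the drift has been removed, it deals
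with a nonnegative process $Y$ such that
\begin{equation}\label{eq:intro}
  dY_t\le\Big(h_t-\tfrac{p-1}{2}Y_t\|\theta_t\|^2\Big)\,dt+Y_t\theta_t\,dW_t,
\end{equation}
where $p\ge1$ and $h\ge0$. It bounds the $p$-th moment of $Y_T$ and the $q$-th
moments, $q<p$, of $\sup_{t\le T}Y_t$ in terms of $Y_0$ and $h$ alone.

The proof in \cite{HHM} applies It\^o's formula to $Y^p$. This produces the term
$p\int Y^{p-1}h\,dt$, which contains the unknown process and has to be removed
after localization. For the marginal estimate this is done with a nonlinear
Gronwall--Bellman--Opial lemma. For the uniform estimate it is done by an
absorption argument, after an application of Burkholder's one-sided maximal
inequality in the sharp form of Ba\~nuelos and Os\c{e}kowski \cite{BO}.
In this article we use that \eqref{eq:intro} is \emph{linear} in $Y$ once
$\theta$ is regarded as given, so that the troublesome term never appears.
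There are three steps.
\begin{itemize}
\item Pathwise bound: Variation of constants gives
  $Y_t\le Y_0Z_t+\int_0^th_sZ_t/Z_s\,ds$, where $Z^p$ is a positive
  supermartingale. Multiplication by $Z_t/Z_s$ therefore does not increase the
  $L^p$-norm of anything that is known at time $s$.
\item Marginal estimate: We apply Minkowski's inequality to this integral.
\item Uniform estimate: We parametrize the same integral by the value of
  $Y_0+\int_0^sh_u\,du$ instead of by $s$, stop when $Y$ reaches a given level,
  and again apply Minkowski's inequality.
\end{itemize}
For the Euclidean norm the result reads as follows.

\begin{theorem}[The inequality for multi-dimensional It\^o processes]
\label{thm:intro}
Let $T\in(0,\infty)$ and $p\in[2,\infty)$, let $dX_t=a_t\,dt+b_t\,dW_t$ be an
$\R^d$-valued It\^o process on $[0,T]$, and let $\alpha,\beta\ge0$ be measurable
adapted processes. Assume that almost surely $\int_0^T\alpha_s\,ds<\infty$ and,
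for almost all $t$,
\begin{equation}\label{eq:growth}
  \langle X_t,a_t\rangle+\tfrac12\|b_t\|^2
  +\tfrac{p-2}{2}\tfrac{\|b_t^*X_t\|^2}{\|X_t\|^2}
  \le\alpha_t\|X_t\|^2+\tfrac12\beta_t^2 .
\end{equation}
Write $A_t=\int_0^t\alpha_s\,ds$. Then
\begin{enumerate}[(i)]
\item for all $t\in[0,T]$ and $q_1,q_2\in(0,\infty]$ with
$\frac1{q_1}=\frac1{q_2}+\frac1p$,
\[
  \|X_t\|_{q_1}\le\|e^{A_t}\|_{q_2}
  \Big(\|X_0\|_p^2+\int_0^t\|e^{-A_s}\beta_s\|_p^2\,ds\Big)^{1/2};
\]
\item for all $q_1,q_2\in(0,\infty]$ and $q_3\in(0,p)$ with
$\frac1{q_1}=\frac1{q_2}+\frac1{q_3}$, and with $r=q_3/p$,
\[
  \Big\|\sup_{t\le T}\|X_t\|\Big\|_{q_1}
  \le\Big(\frac{r^{-r}}{1-r}\Big)^{\frac1{2r}}\|e^{A_T}\|_{q_2}
  \Big\|\Big(\|X_0\|^2+\int_0^Te^{-2A_s}\beta_s^2\,ds\Big)^{1/2}\Big\|_{q_3}.
\]
\end{enumerate}
\end{theorem}

\noindent
Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:main} below. That
theorem is \cite[Theorem 2.4]{HHM} with unchanged hypotheses and with a smaller
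constant in the uniform estimate. Section~\ref{sec:main} contains its complete
proof. Section~\ref{sec:optimal}, on the optimal constant, is a supplement and
is not used in that proof.

Each ingredient has a history. Solving a linear equation with a stochastic
exponential is classical. In the homogeneous case $h=0$, exponential
representations are the method of Cox, Hutzenthaler, and Jentzen \cite{CHJ}, who
trace them to work of Taniguchi, Li, and Zhang. An identity with a general
stochastic integrating factor is in Hutzenthaler and Jentzen
\cite[Lemma 2.1]{HJ} and also in \cite[Lemma 2.2]{HHM}, but the proof of
\cite[Theorem 2.4]{HHM} sets its stochastic part to zero. Splitting a tail
event according to the size of an increasing process is Lenglart's idea
\cite{Len}, and our last step is the usual proof of Hardy's inequality by
dilations. For $p=1$ our constant is the Lenglart constant of Revuz and Yor
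\cite[Exercise IV.4.30]{RY}. Geiss and Scheutzow \cite{GS} showed that it is
sharp for Lenglart's inequality, and Geiss \cite[Corollary 5.4]{Gei} obtained
the case $p=1$ of the uniform estimate with this constant, even with jumps.
Vu, Tran, and Ngo \cite[Lemma 2.3]{VTN} extend a first-moment version of the
marginal estimate to equations with jumps. These results do not directly give
the theorem for $p>1$, since applying them to $Y^p$ leaves the term
$p\int Y^{p-1}h\,dt$. To our knowledge, the derivation of both estimates for
all $p\ge1$ from one pathwise bound is new, as is the optimal constant in
Section~\ref{sec:optimal}.

The argument below also closes a gap. In the arXiv version of \cite{HHM}, to
which all our references point, the first inequality in display (29) drops the
factor $p$ in front of $\int Y^{p-1}h\,dt$. (For $V\equiv1$, $\alpha\equiv0$,
$\beta\equiv1$, $\tau=T=1$, and $\eps\downarrow0$ it reads $(1+p)^q\le2^q$.)
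With the factor retained, that argument gives the uniform estimate with
$p\beta$ in place of $\beta$. Theorem~\ref{thm:main} shows that the estimate
is nevertheless true as stated there.

\subsection{Notation}

For $q\in(0,\infty]$ we write $\|\cdot\|_q$ for the $L^q(\P)$-(quasi)norm, with
values in $[0,\infty]$. A norm without subscript is a Hilbert space norm or a
Hilbert--Schmidt norm, and $\HS(U,H)$ is the space of Hilbert--Schmidt operators
from $U$ to $H$. We write $\wedge$ and $\vee$ for minimum and maximum and use the
conventions $0/0=0\cdot\infty=0$ and $c/0=\infty$ for $c>0$. By Minkowski's
inequality we mean that
$\|\int g(x,\cdot)\,\nu(dx)\|_{L^p(\pi)}\le\int\|g(x,\cdot)\|_{L^p(\pi)}\,\nu(dx)$
for $p\in[1,\infty)$, $\sigma$-finite measures $\nu,\pi$, and jointly measurable
$g\ge0$. Under the usual conditions, a jointly measurable adapted process agrees
$dt\otimes\P$-almost everywhere with a progressively measurable one, and we
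always work with such a version.

\section{The stochastic Gronwall--Lyapunov inequality}\label{sec:main}

We first derive the pathwise bound in Lemma~\ref{l:factor} and then deduce
Theorem~\ref{thm:main} from it. The following setting collects the hypotheses of
\cite[Setting 2.1 and Theorem 2.4]{HHM}.

\begin{sett}\label{sett}
Fix $T\in(0,\infty)$, $p\in[1,\infty)$, separable real Hilbert spaces $H$ and
$U$, an open set $O\subseteq H$, and $V\in C^{1,2}([0,T]\times O,[0,\infty))$.
On a probability space with a filtration $(\F_t)_{t\in[0,T]}$ satisfying the
usual conditions, let $W$ be a cylindrical $(\F_t)$-Wiener process on $U$ and
let $\tau$ be a $[0,T]$-valued stopping time. Let $X,a,b,\alpha,\beta$ be jointly
measurable adapted processes with values in $O$, $H$, $\HS(U,H)$, $[0,\infty]$,
$[0,\infty]$, respectively. Assume that $X$ is continuous, that almost surely
$\int_0^\tau(\|a_s\|+\|b_s\|^2+\alpha_s)\,ds<\infty$ and
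\[
  X_{t\wedge\tau}=X_0+\int_0^{t\wedge\tau}a_s\,ds+\int_0^{t\wedge\tau}b_s\,dW_s,
  \qquad t\in[0,T],
\]
and that almost surely, for almost all $t\in[0,\tau]$,
\begin{equation}\label{eq:hyp}
  \partial_tV+(\partial_xV)a_t
  +\tfrac12\operatorname{trace}\big(b_tb_t^*\operatorname{Hess}_xV\big)
  +\tfrac{p-1}{2}\,\frac{\|(\partial_xV)b_t\|^2}{V}
  \le\alpha_tV+\beta_t,
\end{equation}
where $V$ and its derivatives are evaluated at $(t,X_t)$. Put
\[
  A_t=\int_0^{t\wedge\tau}\alpha_s\,ds,\qquad
  h_t=\1_{[0,\tau]}(t)\,e^{-A_t}\beta_t .
\]
\end{sett}

\subsection{Pathwise bound with an exponential integrating factor}

The next lemma contains all the stochastic calculus in the proof.

\begin{lemma}[Variation of constants]\label{l:factor}
Assume Setting~\ref{sett} and that $\int_0^Th_s\,ds<\infty$ almost surely. Let
$\eps>0$ and $Y_t=e^{-A_t}(\eps+V(t\wedge\tau,X_{t\wedge\tau}))$. Then there is a
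continuous adapted process $Z>0$ with $Z_0=1$ such that
\begin{enumerate}[(i)]
\item almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:path}
  Y_t\le Y_0Z_t+\int_0^th_s\,\frac{Z_t}{Z_s}\,ds;
\end{equation}
\item for all $[0,T]$-valued stopping times $\rho,\sigma$ and all
$\F_\rho$-measurable $\xi\ge0$,
\begin{equation}\label{eq:contr}
  \Big\|\xi\,\frac{Z_{\rho\vee\sigma}}{Z_\rho}\Big\|_p\le\|\xi\|_p .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:factor}]
Let $\theta_t=\1_{[0,\tau]}(t)\,(\partial_xV)(t,X_t)b_t/(\eps+V(t,X_t))$. Since
$t\mapsto(\partial_xV)(t,X_t)$ is continuous, $\int_0^T\|\theta_t\|^2dt<\infty$
almost surely. By It\^o's formula, $dY_t=\mu_t\,dt+Y_t\theta_t\,dW_t$ with
\[
  \mu_t=\1_{[0,\tau]}(t)\,e^{-A_t}\Big(\partial_tV+(\partial_xV)a_t
  +\tfrac12\operatorname{trace}\big(b_tb_t^*\operatorname{Hess}_xV\big)
  -\alpha_t(\eps+V)\Big).
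\]
As $\alpha\ge0$ and $p\ge1$, inequality \eqref{eq:hyp} remains true with
$\eps+V$ in place of $V$. Hence $\mu_t+\frac{p-1}2Y_t\|\theta_t\|^2\le h_t$ for
almost all $t$. Define
\[
  Z_t=\exp\Big(\int_0^t\theta_s\,dW_s-\frac p2\int_0^t\|\theta_s\|^2\,ds\Big).
\]
Since $d\log Y_t=(\mu_t/Y_t-\frac12\|\theta_t\|^2)\,dt+\theta_t\,dW_t$, the
stochastic integrals in $\log Y-\log Z$ cancel. Thus $Y/Z$ is absolutely
continuous, and
\[
  \frac{d}{dt}\,\frac{Y_t}{Z_t}
  =\frac{\mu_t+\frac{p-1}2Y_t\|\theta_t\|^2}{Z_t}\le\frac{h_t}{Z_t}
\]
for almost all $t$. Integration gives \eqref{eq:path}.

The process $Z^p$ is the stochastic exponential of $p\int\theta\,dW$. It is a
positive local martingale and hence a supermartingale. Optional sampling gives
$\E[Z_{\rho\vee\sigma}^p\mid\F_\rho]\le Z_\rho^p$. Multiplying by
$(\xi/Z_\rho)^p$ and taking expectations proves \eqref{eq:contr}.
\end{proof}

\subsection{Marginal and uniform moment estimates}

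\begin{theorem}[Stochastic Gronwall--Lyapunov inequality]\label{thm:main}
Assume Setting~\ref{sett}. Then
\begin{enumerate}[(i)]
\item for all $q_1,q_2\in(0,\infty]$ with $\frac1{q_1}=\frac1{q_2}+\frac1p$,
\begin{equation}\label{eq:marginal}
  \|V(\tau,X_\tau)\|_{q_1}\le\|e^{A_T}\|_{q_2}
  \Big(\|V(0,X_0)\|_p+\int_0^T\|h_s\|_p\,ds\Big);
\end{equation}
\item for all $q_1,q_2\in(0,\infty]$ and $q_3\in(0,p)$ with
$\frac1{q_1}=\frac1{q_2}+\frac1{q_3}$,
\begin{equation}\label{eq:uniform}
  \Big\|\sup_{t\in[0,\tau]}V(t,X_t)\Big\|_{q_1}
  \le C\,\|e^{A_T}\|_{q_2}\,\Big\|V(0,X_0)+\int_0^Th_s\,ds\Big\|_{q_3},
\end{equation}
where, with $r=q_3/p$,
\begin{equation}\label{eq:const}
  C=\Big(\frac{r^{-r}}{1-r}\Big)^{1/r}
  <\Big(\frac1r\int_{\frac{1-r}{r}}^\infty\frac{s^r}{(s+1)^2}\,ds+1\Big)^{1/r}.
\end{equation}
\end{enumerate}
\end{theorem}

\noindent
The right-hand side of \eqref{eq:const} is the constant of
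\cite[Theorem 2.4]{HHM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each item we may assume that the last factor on the right is finite, and then
$\int_0^Th_s\,ds<\infty$ almost surely. Fix $\eps>0$, take $Y$ and $Z$ from
Lemma~\ref{l:factor}, and put
\[
  q=q_3,\qquad Y^*=\sup_{t\le T}Y_t,\qquad G_t=Y_0+\int_0^th_s\,ds .
\]
It suffices to show, for (i) and (ii) respectively, that
\begin{equation}\label{eq:goal}
  \|Y_T\|_p\le\|Y_0\|_p+\int_0^T\|h_s\|_p\,ds
  \qquad\text{and}\qquad
  \|Y^*\|_q\le C\|G_T\|_q .
\end{equation}
Indeed, we can then replace $Y_t$ on the left by the smaller quantity
$e^{-A_t}V(t\wedge\tau,X_{t\wedge\tau})$, let $\eps\downarrow0$ on the right by
dominated convergence, and apply H\"older's inequality together with
$e^{A_t}\le e^{A_T}$.

We first prove item (i). By \eqref{eq:path}, Minkowski's inequality, and
\eqref{eq:contr} with $\rho=s$ and $\sigma=T$,
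\[
  \|Y_T\|_p\le\|Y_0Z_T\|_p+\int_0^T\Big\|h_s\frac{Z_T}{Z_s}\Big\|_p\,ds
  \le\|Y_0\|_p+\int_0^T\|h_s\|_p\,ds .
\]

We turn to item (ii). For $x>0$ consider the stopping time
$\rho_x=\inf\{t:G_t>x\}\wedge T$, and note that
$\{G_T>x\}=\{\rho_x<T\}\in\F_{\rho_x}$. Since $\rho_x=0$ for $x<Y_0$, the
substitution $x=G_s$ turns \eqref{eq:path} into
\begin{equation}\label{eq:level}
  Y_t\le\int_0^{G_t}\frac{Z_t}{Z_{\rho_x}}\,dx ,
\end{equation}
where $\rho_x\le t$ for all $x<G_t$. Fix $\lambda>0$ and let
$\sigma=\inf\{t:Y_t\ge\lambda\}\wedge T$. If $Y^*\ge\lambda$ and
$G_T\le r\lambda$, then $Y_\sigma\ge\lambda$ and $G_\sigma\le r\lambda$. So
\eqref{eq:level} at $t=\sigma$ shows that
\[
  \1_{\{Y^*\ge\lambda\}}\le\1_{\{G_T>r\lambda\}}
  +\frac1\lambda\int_0^{r\lambda}\1_{\{G_T>x\}}
  \frac{Z_{\rho_x\vee\sigma}}{Z_{\rho_x}}\,dx .
\]
Take $L^p(\P)$-norms. Minkowski's inequality, \eqref{eq:contr}, and the
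substitution $x=v\lambda$ give
\[
  \P(Y^*\ge\lambda)^{1/p}\le\P(G_T>r\lambda)^{1/p}
  +\int_0^r\P(G_T>v\lambda)^{1/p}\,dv .
\]
Now take norms in $L^p((0,\infty),q\lambda^{q-1}d\lambda)$. The left-hand side
has norm $(\E[(Y^*)^q])^{1/p}=\|Y^*\|_q^r$. Likewise,
$\lambda\mapsto\P(G_T>v\lambda)^{1/p}$ has norm
$\|G_T/v\|_q^r=v^{-r}\|G_T\|_q^r$. By Minkowski's inequality,
\[
  \|Y^*\|_q^r\le\Big(r^{-r}+\int_0^rv^{-r}\,dv\Big)\|G_T\|_q^r
  =\frac{r^{-r}}{1-r}\,\|G_T\|_q^r .
\]
This proves \eqref{eq:goal}. Finally, \eqref{eq:const} follows from
$s^r+1>(s+1)^r$ for $s>0$, because
\[
  \frac1r\int_{\frac{1-r}r}^\infty\frac{s^r}{(s+1)^2}\,ds+1
  =\frac1r\int_{\frac{1-r}r}^\infty\frac{s^r+1}{(s+1)^2}\,ds
  >\frac1r\int_{\frac{1-r}r}^\infty(s+1)^{r-2}\,ds=\frac{r^{-r}}{1-r}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Inequality \eqref{eq:growth}, multiplied by $2$, is \eqref{eq:hyp} for
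$V(t,x)=\|x\|^2$ and with $(p/2,2\alpha,\beta^2)$ in place of
$(p,\alpha,\beta)$. Apply Theorem~\ref{thm:main} with the exponents $q_i/2$ and
with $\tau=t$ for (i) and $\tau=T$ for (ii), and take square roots.
\end{proof}

\noindent
The same deduction works in a Hilbert space and up to a stopping time, which
gives \cite[Corollary 2.5]{HHM}.

\section{An application of the pathwise bound: the optimal constant}
\label{sec:optimal}

For $q_3\ge1$, a few more lines lead from \eqref{eq:level} to the best constant.
The upper bound below adapts the proof of Hardy's inequality by Jensen's
inequality with a power weight.

\begin{prop}[Optimal constant]\label{p:optimal}
Let $1\le q_3<p$. The smallest constant $C$, depending only on $p$ and $q_3$, for
which \eqref{eq:uniform} always holds in Setting~\ref{sett} is $p/(p-q_3)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:optimal}]
We keep the notation of the proof of Theorem~\ref{thm:main}, so that
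$p/(p-q)=1/(1-r)$. Let $m=1+(q-1)/r$. Then $q\le m<p$ and
\[
  m-q=(m-1)(1-r),\qquad \frac p{p-m}=\frac q{1-r}.
\]
Put $R_x=\1_{\{G_T>x\}}\sup_{t\in[\rho_x,T]}Z_t/Z_{\rho_x}$. For $\lambda>0$,
apply \eqref{eq:contr} with $\rho=\rho_x$, $\xi=\1_{\{G_T>x\}}$, and
$\sigma=\inf\{t\ge\rho_x:Z_t\ge\lambda Z_{\rho_x}\}\wedge T$. This gives
$\P(R_x\ge\lambda)\le(1\wedge\lambda^{-p})\,\P(G_T>x)$, and hence
$\E[R_x^m]\le\frac q{1-r}\P(G_T>x)$. By \eqref{eq:level} and Jensen's inequality
for the measure $x^{-r}dx$ on $(0,G_T)$,
\[
  (Y^*)^m\le\Big(\int_0^{G_T}R_x\,dx\Big)^m
  \le\Big(\frac{G_T^{1-r}}{1-r}\Big)^{m-1}\int_0^{G_T}R_x^m\,x^{q-1}\,dx .
\]
Dividing by $G_T^{m-q}$ and taking expectations yields
$\E[(Y^*)^mG_T^{q-m}]\le(1-r)^{-m}\E[G_T^q]$. By H\"older's inequality,
\[
  \E[(Y^*)^q]\le\big(\E[(Y^*)^mG_T^{q-m}]\big)^{q/m}\big(\E[G_T^q]\big)^{1-q/m}
  \le(1-r)^{-q}\,\E[G_T^q].
\]
Thus \eqref{eq:goal}, and with it \eqref{eq:uniform}, holds with $C=1/(1-r)$.

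For the lower bound take $H=U=\R$, $O=(0,\infty)$, $V(t,x)=x$, $\alpha=0$,
$\tau=T$, and $q_2=\infty$. Let $Z_t=\exp(W_t-pt/2)$, $M_t=\max_{s\le t}Z_s$, and
$K_t=M_t^{1/r-1}$, with $K_t=1$ for $t<0$. For $\delta>0$ let
$K^\delta_t=\delta^{-1}\int_{t-\delta}^tK_s\,ds$. The process $X=ZK^\delta$
starts at $1$ and satisfies
\[
  dX_t=\big(\beta_t-\tfrac{p-1}2X_t\big)\,dt+X_t\,dW_t,
  \qquad \beta_t=Z_t\,\tfrac{d}{dt}K^\delta_t\ge0,
\]
so \eqref{eq:hyp} holds with equality. Put $S=M_T^{1/r}$. As
$\delta\downarrow0$, we have $K^\delta\to K$ uniformly on $[0,T]$, and therefore
\[
  \sup_{t\le T}X_t\to S,\qquad
  1+\int_0^T\beta_t\,dt\to1+\int_0^TZ_t\,dK_t\le1+\int_0^TM_t\,dK_t=r+(1-r)S .
\]
Both approximating quantities are at most $S\in L^q(\P)$. Hence every admissible
constant $C$ satisfies $\|S\|_q\le C\,(r+(1-r)\|S\|_q)$. Moreover,
$\E[S^q]=\E[\sup_{t\le T}Z_t^p]\to\infty$ as $T\to\infty$: the martingale $Z^p$
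has mean $1$ and tends to $0$ almost surely, so its supremum over $[0,\infty)$
is not integrable. It follows that $C\ge1/(1-r)$.
\end{proof}

\end{document}
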